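\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\nn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Slit planes and coordinate subspace arrangements]
{Slit planes, Koszul algebras, and coordinate subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buchstaber and Panov that identifies
the cohomology algebra of a complex coordinate subspace arrangement
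complement with the Tor-algebra of a face ring. To do this we slit each
coordinate line along a ray and obtain a multiplicative resolution of the
constant sheaf on the complement. Its terms come from star-shaped sets, so
they are acyclic, and its algebra of global sections is exactly the Koszul
algebra of the face ring. The theorem then follows in the same way as
de~Rham's. The argument works over any commutative ring and at the level of
cochains. It uses no moment-angle complex, no diagonal approximation, and no
induction.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we calculate the cohomology of a coordinate subspace
arrangement complement by working on the complement itself. Such a complement
is determined by a simplicial complex $K$ on $\{1,\ldots,m\}$: it is the set
$U(K)$ of points of $\C^m$ whose zero coordinates form a simplex of~$K$. Let
$\kk(K)$ be the face ring of $K$. The theorem of Buchstaber and
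Panov~\cite[Theorems~3.2 and~3.3]{BP1} gives isomorphisms of graded algebras
\begin{equation}
\label{main}
  H^*\bigl(U(K);\kk\bigr)\cong
  H\bigl[\kk(K)\otimes\Lambda[u_1,\ldots,u_m],d\bigr]\cong
  \Tor_{\kk[v_1,\ldots,v_m]}\bigl(\kk(K),\kk\bigr),
\end{equation}
where $du_i=v_i$. We call the differential algebra in the middle the {\it
Koszul algebra}.

The cohomology groups of an arbitrary subspace arrangement complement were
found by Goresky and MacPherson~\cite{GM}. Buchstaber and Panov
obtained~\eqref{main} over a field by retracting $U(K)$ onto the {\it
moment-angle complex} $\mathcal Z_K$ and using the Eilenberg--Moore spectral
sequence (see the footnote in~\cite[\S1]{Fr2} for an objection to that
argument). Proofs over the integers were given by Franz~\cite{Fr1} and by
Baskakov, Buchstaber and Panov~\cite{BBP}; the latter is the textbook
proof~\cite[\S4.5]{BP2}. Franz~\cite{Fr2} later found a short proof that the
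Koszul algebra is quasi-isomorphic to the algebra of singular cochains. The
arguments of~\cite{BBP} and~\cite{Fr2} are the simplest we know of, and both
reach~\eqref{main} in three stages. First, $U(K)$ is replaced by $\mathcal
Z_K$, which is a separate theorem~\cite[Theorem~4.7.5]{BP2}. Second, the
Koszul algebra is replaced by its quotient by all $v_i^2$ and $u_iv_i$, and a
homotopy operator or an induction shows that its cohomology is unchanged.
Third, this quotient is compared with the cochains of $\mathcal Z_K$.
In~\cite{BBP} this takes a cell decomposition and a cellular approximation of
the diagonal, and in~\cite{Fr2} it takes the comultiplicativity of the
shuffle map and a Mayer--Vietoris induction on~$K$.

Our proof replaces neither the space nor the algebra. We show that the Koszul
algebra {\it is} the algebra of global sections of an acyclic resolution of
the constant sheaf on $U(K)$, as the algebra of differential forms is on a
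smooth manifold. On the complex line the resolution begins with the locally
constant functions on the plane slit along the positive real axis, and the
differential of a function is its jump across the slit. The generator $u$ is
carried by the slit and the generator $v=du$ by its endpoint. On $U(K)$ we
take the tensor product of $m$ copies. There are two things to check: the
three possible stalks on the line (Lemma~\ref{line}), and the fact that
certain sets are star-shaped or empty (Lemma~\ref{star}). The empty ones give
the Stanley--Reisner relations. We quote three textbook properties of sheaf
cohomology, stated below as (S1)--(S3). They are general and purely additive;
the statement about products is proved here.

Several ingredients have precedents. Treating one coordinate first and then
taking tensor products is an idea of~\cite{BBP} and~\cite{Fr2}, and our
partition of $\C$ into three parts is dual to the cell decomposition of the
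disc in~\cite{BBP}. The cochain algebra of a segment, which is one of our
stalks, underlies Cai's model for real moment-angle complexes~\cite{Ca}.
Bj\"orner and Ziegler~\cite{BZ} studied complex arrangements by cutting them
into convex pieces, and Kapranov and Schechtman~\cite{KS} built resolutions
of sheaves from such pieces. Deligne, Goresky and MacPherson~\cite{DGM} used
sheaves to calculate products for general subspace arrangements.
Eliyashev~\cite{El} and Andrusov~\cite{An} used \v Cech--de~Rham complexes on
$U(K)$ to relate~\eqref{main} to Hodge theory. Lemma~\ref{derham} is
classical (compare~\cite[\S II.6.6]{Go}). What appears to be new is the
resolution of Section~2 and the identification of its sections with the
Koszul algebra.

\section{Sheaf realization of the Koszul algebra of a face ring}

Let $\kk$ be a commutative ring with unit. Tensor products are over $\kk$
unless marked otherwise, and obey the usual sign rule. A {\it dga} is a
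non-negatively graded associative differential $\kk$-algebra with unit, not
necessarily commutative. A simplicial complex $K$ is a non-empty family of
subsets of $\{1,\ldots,m\}$ closed under passing to subsets. One-element sets
need not belong to $K$, so our arrangements may contain hyperplanes.

\begin{definition}
The {\it arrangement} of $K$ consists of the subspaces
$L_I=\{z\in\C^m: z_i=0\text{ for }i\in I\}$ with $I\notin K$. Its {\it
complement} is the open set
\[
  U(K)=\bigl\{z\in\C^m:\ \{i:z_i=0\}\in K\bigr\}.
\]
\end{definition}

\begin{definition}
The {\it face ring} and the {\it Koszul algebra} of $K$ are
\[
  \kk(K)=\kk[v_1,\ldots,v_m]\Big/\Bigl(\prod_{i\in I}v_i:I\notin K\Bigr),
  \qquad A(K)=\kk(K)\otimes\Lambda[u_1,\ldots,u_m].
\]
The latter is a dga with $\deg u_i=1$, $\deg v_i=2$, $du_i=v_i$, $dv_i=0$.
\end{definition}

\begin{example}
\label{E}
The Koszul algebra of a point is $E=\kk[v]\otimes\Lambda[u]$. It has one
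basis monomial $e_n$ in each degree $n\ge0$, namely $1,u,v,uv,v^2,\ldots$
Since $de_n=e_{n+1}$ for odd $n$, the unit $\kk\to E$ is a chain homotopy
equivalence. The Koszul algebra of the full simplex is $E^{\otimes m}$. It
has the basis $e_\nn=e_{n_1}\otimes\cdots\otimes e_{n_m}$, where
$\nn=(n_1,\ldots,n_m)$, and $v_i$ divides $e_\nn$ exactly when $i$ belongs to
\[
  I(\nn)=\{i:n_i\ge2\}.
\]
So $A(K)$ is the quotient of $E^{\otimes m}$ by the span of the $e_\nn$ with
$I(\nn)\notin K$.
\end{example}

\begin{definition}
A {\it multiplicative resolution} on a space is a sheaf of dgas $\cF$ such
that the unit $\kk\to\cF_x$ of every stalk is a chain homotopy equivalence.
\end{definition}

Such an $\cF$ is, in particular, a resolution of the constant sheaf $\kk$.
Inverse images and tensor products of multiplicative resolutions are again
multiplicative resolutions, since both operations commute with taking stalks
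and a tensor product of chain homotopy equivalences is a chain homotopy
equivalence. Global sections $\Gamma(\cF)$ are taken degree by degree. A sheaf
is {\it acyclic} if its cohomology vanishes in positive degrees.

For a map $p\colon X\to Y$, the direct image $p_*\kk_X$ is the sheaf whose
sections over $V\subset Y$ are the locally constant functions
$p^{-1}(V)\to\kk$. We use the following standard
fact~\cite[\S\S II.10--II.11]{Br}.

\begin{itemize}
\item[(S1)] Let $p\colon X\to Y$ be a proper map with finite fibres between
locally compact metrizable spaces. Then the stalk of $p_*\kk_X$ at $y$ is the
module of functions on $p^{-1}(y)$, and $H^*(Y;p_*\kk_X)\cong H^*(X;\kk)$. In
particular, $p_*\kk_X$ is acyclic if $X$ is contractible or empty.
\end{itemize}

We begin with the complex line. Put $q(w)=w^2$ and
\[
  F_0=\{w\in\C:\operatorname{Im}w\ge0\},\qquad F_1=[0,\infty),\qquad
  F_n=\{0\}\quad(n\ge2).
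\]
The map $q$ presents $F_0$ as the plane slit along the positive real axis:
the points $t$ and $-t$ lie over $t^2$ on the two banks of the slit.

\begin{definition}
\label{slit}
Let $\cE$ be the graded sheaf on $\C$ with $\cE^n=q_*\kk_{F_n}$. Denote the
function $1$ on $F_n$ by $e_n$; this identifies the stalk of $\cE$ at $0$
with the graded module~$E$. Sections of $\cE^0$ are multiplied as functions.
For local sections $f$ of $\cE^0$ and $h$ of $\cE^1$, define sections of
$\cE^1$ by
\begin{equation}
\label{rules}
\begin{gathered}
  (df)(t)=f(-t)-f(t),\\
  (f\cdot h)(t)=f(t)h(t),\qquad (h\cdot f)(t)=h(t)f(-t).
\end{gathered}
\end{equation}
All other products and differentials have values in the sheaves $\cE^n$ with
$n\ge2$, which are concentrated at $0$. They are defined by taking germs at
$0$ and calculating in~$E$.
\end{definition}

\begin{lemma}
\label{line}
The sheaf $\cE$ is a multiplicative resolution on $\C$, and $e_n\mapsto e_n$
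is a homomorphism of dgas $E\to\Gamma(\cE)$.
\end{lemma}
\begin{proof}
The dga axioms can be checked on stalks, and by (S1) there are three cases.
At $0$ the formulae~\eqref{rules} agree with the operations of $E$, so the
stalk is the dga~$E$. At a point $t^2$ with $t>0$ the stalk consists of the
functions on $\{t,-t\}$ in degree~$0$ and of $\kk$ in degree~$1$;
by~\eqref{rules} it is the simplicial cochain algebra of a segment with
vertices $t$ and~$-t$. At every other point the stalk is $\kk$. In each case
we have a dga whose unit is a chain homotopy equivalence. The second
assertion holds because~\eqref{rules} gives $de_0=0$ and
$e_0e_1=e_1e_0=e_1$, while in degrees $\ge2$ the operations are those of $E$
by definition.
\end{proof}

Now let $\pr_i\colon U(K)\to\C$ be the coordinate functions, and put
\[
  \cE_K=\pr_1^*\cE\otimes\cdots\otimes\pr_m^*\cE,\qquad
  X_\nn=U(K)\cap(F_{n_1}\times\cdots\times F_{n_m}).
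\]

\begin{lemma}
\label{star}
The set $X_\nn$ is empty if $I(\nn)\notin K$. It is non-empty and
star-shaped if $I(\nn)\in K$.
\end{lemma}
\begin{proof}
The coordinates with indices in $I(\nn)$ vanish on the convex set
$F_{n_1}\times\cdots\times F_{n_m}$, which gives the first assertion. Let $c$
be the point of this set with $c_i=\sqrt{-1}$, $1$ or $0$ according as
$n_i=0$, $n_i=1$ or $n_i\ge2$. For any $w$ in this set and $0<s\le1$, the
$i$th coordinate of $(1-s)w+sc$ has positive imaginary part if $n_i=0$, and
is positive if $n_i=1$. So its set of zero coordinates is exactly $I(\nn)$.
If $I(\nn)\in K$, it follows that $X_\nn$ contains $c$ and is star-shaped
about it.
\end{proof}

\begin{theorem}
\label{sections}
The sheaf $\cE_K$ is a multiplicative resolution on $U(K)$ with acyclic
terms, and $\Gamma(\cE_K)\cong A(K)$ as a dga.
\end{theorem}
\begin{proof}
By Lemma~\ref{line}, $\cE_K$ is a multiplicative resolution. Each of its
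terms is a finite direct sum of sheaves
$\cE_K^\nn=\pr_1^*\cE^{n_1}\otimes\cdots\otimes\pr_m^*\cE^{n_m}$.

Write $q(w)=(w_1^2,\ldots,w_m^2)$ for $w\in\C^m$. As $w$ and $q(w)$ have the
same zero coordinates, $X_\nn$ is the full preimage of $U(K)$ under the
proper map $q\colon F_{n_1}\times\cdots\times F_{n_m}\to\C^m$. Hence
$q\colon X_\nn\to U(K)$ is proper, and its fibre over $z$ is the product of
the finite sets $F_{n_i}\cap q^{-1}(z_i)$. By (S1), the map
\[
  \cE_K^\nn\longrightarrow q_*\kk_{X_\nn},\qquad
  f_1\otimes\cdots\otimes f_m\longmapsto f_1(w_1)\cdots f_m(w_m),
\]
is bijective on stalks, and so is an isomorphism. Lemma~\ref{star} and (S1)
now show that $\cE_K^\nn$ is acyclic. Moreover, $\Gamma(\cE_K^\nn)$ is zero
if $I(\nn)\notin K$, and is freely generated by the function $1$ on $X_\nn$
otherwise.

The tensor product of $m$ copies of the homomorphism in Lemma~\ref{line} is a
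homomorphism of dgas $E^{\otimes m}\to\Gamma(\cE_K)$ taking $e_\nn$ to the
function $1$ on $X_\nn$. It is therefore onto, and its kernel is spanned by
the $e_\nn$ with $I(\nn)\notin K$. By Example~\ref{E}, the quotient by this
kernel is $A(K)$.
\end{proof}

\section{Cohomology algebra of the complement}

Let $M$ be an open subset of $\C^m$, let $C^*(M;\kk)$ be its singular cochain
algebra, and let $\cS$ be the sheaf of dgas on $M$ associated with the
presheaf $V\mapsto C^*(V;\kk)$. It is a multiplicative resolution: coning
singular simplices to $x$ gives compatible chain homotopies on all small
balls centred at $x$, and hence on the stalk~$\cS_x$. We need two more
standard facts, both familiar from the proof of de~Rham's theorem.

\begin{itemize}
\item[(S2)] For a resolution $\cF$ of the constant sheaf $\kk$ by acyclic
sheaves, the cohomology of $\Gamma(\cF)$ is the sheaf cohomology of $\kk$,
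naturally with respect to maps of resolutions~\cite[\S II.4]{Br}.
\item[(S3)] The canonical map $C^*(M;\kk)\to\Gamma(\cS)$ is a
quasi-isomorphism, that is, it induces an isomorphism in
cohomology~\cite[\S\S I.7, III.1]{Br}. Every sheaf of modules over $\cS^0$,
the sheaf of all $\kk$-valued functions on $M$, is soft and therefore
acyclic~\cite[\S II.9]{Br}.
\end{itemize}

\begin{lemma}
\label{derham}
If $\cF$ is a multiplicative resolution on $M$ with acyclic terms, then there
are quasi-isomorphisms of dgas
\begin{equation}
\label{zigzag}
  \Gamma(\cF)\longrightarrow\Gamma(\cF\otimes\cS)\longleftarrow
  \Gamma(\cS)\longleftarrow C^*(M;\kk).
\end{equation}
\end{lemma}
\begin{proof}
The first two arrows are $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$, and
the third is the canonical map. All three are homomorphisms of dgas. The terms
of the resolutions $\cS$ and $\cF\otimes\cS$ are $\cS^0$-modules, so they are
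acyclic by (S3). Thus the first two arrows are quasi-isomorphisms by (S2),
and the third is one by (S3).
\end{proof}

We give $\Tor_{\kk[v_1,\ldots,v_m]}(\kk(K),\kk)$ its usual product and its
total grading, in which an element of homological degree $i$ and internal
degree $j$ has degree $j-i$.

\begin{theorem}
\label{cohom}
For every simplicial complex $K$ and every commutative ring $\kk$ there are
isomorphisms of graded algebras
\[
  H^*\bigl(U(K);\kk\bigr)\cong H\bigl[A(K),d\bigr]\cong
  \Tor_{\kk[v_1,\ldots,v_m]}\bigl(\kk(K),\kk\bigr).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{sections}, Lemma~\ref{derham} applies to $\cF=\cE_K$ and
gives the first isomorphism. The second is the usual calculation of $\Tor$ by
the Koszul resolution. By Example~\ref{E}, the dga $E^{\otimes m}$, graded by
the number of factors $u_i$, is a free resolution of $\kk$ over
$\kk[v_1,\ldots,v_m]$, and its product lifts that of $\kk$. So the
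Tor-algebra is the cohomology algebra of
$\kk(K)\otimes_{\kk[v_1,\ldots,v_m]}E^{\otimes m}=A(K)$. Here
$\bideg u_i=(-1,2)$ and $\bideg v_i=(0,2)$, so the total degree is the degree
in $A(K)$.
\end{proof}

This proves~\eqref{main}, together with the bigrading of~\cite{BP1}. The same
maps give the counterpart for $U(K)$ of Franz's
theorem~\cite[Theorem~1.1]{Fr2}.

\begin{corollary}
The dgas $A(K)$ and $C^*(U(K);\kk)$ are connected by quasi-isomorphisms of
dgas that are natural with respect to inclusions of subcomplexes.
\end{corollary}
\begin{proof}
If $K'\subset K$, then $\cE_{K'}$ is the restriction of $\cE_K$ to the open
subset $U(K')$, and restriction of sections is the projection $A(K)\to
A(K')$. The maps~\eqref{zigzag} commute with restriction to open subsets.
\end{proof}

The proof also gives each monomial a geometric meaning, since the section
$e_\nn$ is supported on the set $q(X_\nn)$.

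\begin{example}
1) For the boundary of the simplex on $m$ vertices we have
$U(K)=\C^m\setminus\{0\}$. The generator $v_1\cdots v_{m-1}u_m$ of
$H^{2m-1}$ is supported on the ray $z_1=\cdots=z_{m-1}=0$, $z_m>0$. It is a
cocycle because the endpoint of this ray, which would carry its differential
$v_1\cdots v_m$, has been removed.

2) Let $K$ consist of $m$ isolated vertices, and let $i\ne j$. The monomial
$u_iu_j$ is supported on the part of $U(K)$ where $z_i$ and $z_j$ are real
and non-negative. The two boundary faces of this set carry the cocycles
$v_iu_j$ and $v_ju_i$, and the equality $d(u_iu_j)=v_iu_j-v_ju_i$ says that
they define the same class in $H^3(U(K);\kk)$.
\end{example}

\begin{thebibliography}{DGM}

\bibitem[An]{An}
N.~Andrusov,
{\it Mixed Hodge structure in the cohomology of moment-angle complexes},
preprint, 2026; arXiv:2610.16230.

\bibitem[BBP]{BBP}
I.\,V.~Baskakov, V.\,M.~Buchstaber and T.\,E.~Panov,
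{\it Cellular cochain algebras and torus actions},
Russian Math. Surveys {\bf 59} (2004), no.~3, 562--563; arXiv:math/0407189.

\bibitem[BZ]{BZ}
A.~Bj\"orner and G.\,M.~Ziegler,
{\it Combinatorial stratification of complex arrangements},
J. Amer. Math. Soc. {\bf 5} (1992), 105--149.

\bibitem[Br]{Br}
G.\,E.~Bredon,
{\it Sheaf Theory}, 2nd ed.,
Graduate Texts in Math. {\bf 170}, Springer-Verlag, New York, 1997.

\bibitem[BP1]{BP1}
V.\,M.~Buchstaber and T.\,E.~Panov,
{\it Torus actions, equivariant moment-angle complexes, and coordinate
subspace arrangements}, 1999; arXiv:math/9912199.

\bibitem[BP2]{BP2}
V.\,M.~Buchstaber and T.\,E.~Panov,
{\it Toric Topology},
Math. Surveys and Monographs {\bf 204}, Amer. Math. Soc., Providence, RI,
2015.

\bibitem[Ca]{Ca}
L.~Cai,
{\it On products in a real moment-angle manifold},
J. Math. Soc. Japan {\bf 69} (2017), 503--528; arXiv:1410.5543.

\bibitem[DGM]{DGM}
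P.~Deligne, M.~Goresky and R.~MacPherson,
{\it L'alg\`ebre de cohomologie du compl\'ement, dans un espace affine, d'une
famille finie de sous-espaces affines},
Michigan Math. J. {\bf 48} (2000), 121--136.

\bibitem[El]{El}
Yu.\,V.~Eliyashev,
{\it The Hodge filtration on complements of complex coordinate subspace
arrangements and integral representations of holomorphic functions},
2013; arXiv:1305.2549.

\bibitem[Fr1]{Fr1}
M.~Franz,
{\it On the integral cohomology of smooth toric varieties},
2003; arXiv:math/0308253.

\bibitem[Fr2]{Fr2}
M.~Franz,
{\it Dga models for moment-angle complexes},
2020; arXiv:2006.01571.

\bibitem[Go]{Go}
R.~Godement,
{\it Topologie alg\'ebrique et th\'eorie des faisceaux},
Hermann, Paris, 1958.

\bibitem[GM]{GM}
M.~Goresky and R.~MacPherson,
{\it Stratified Morse Theory},
Springer-Verlag, Berlin, 1988.

\bibitem[KS]{KS}
M.~Kapranov and V.~Schechtman,
{\it Perverse sheaves over real hyperplane arrangements},
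Ann. of Math. {\bf 183} (2016), 619--679; arXiv:1403.5800.

\end{thebibliography}
\end{document}
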